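# Soundness twice: a short proof of strong adequacy for combined quantum and classical control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dave, Lemonnier, Péchoux and Zamdzhiev proved that their language combining quantum and classical control has a strongly adequate semantics in von Neumann algebras. We give a short proof with no reducibility argument, no logical relation and no appeal to a known normalization theorem. One soundness lemma is read in two models. In von Neumann algebras, it says that a reduction step preserves the denotation on average. In an elementary model of sets with a clock, it says that a reduction step decreases a natural number. We also give a short proof of completeness for the pure fragment, on which the operational semantics depends.

## 1. Introduction

The language of [1, 2] has two layers. The *pure language* describes states and unitaries by symmetric pattern matching [3, 4]. The *main calculus* is a call-by-value linear λ-calculus with measurement, whose configurations store their quantum state as a pure term. We prove the main theorem of [1, 2], together with their principal theorem on the pure layer. All definitions are recalled below.

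**Theorem 1 (strong adequacy).** Let $\mathcal C$ be a well-formed semi-value configuration of any type $A$. Its reduction tree is finite and consists of well-formed configurations of type $A$. The leaves are value configurations, their probabilities sum to 1, and in the von Neumann algebra model
$$⟦\mathcal C⟧=\sum_{\mathcal V}P(\mathcal C\to_*\mathcal V)\,⟦\mathcal V⟧ .$$
Here $P(\mathcal C\to_*\mathcal V)$ is the total probability of the reduction paths from $\mathcal C$ to the value configuration $\mathcal V$.

**Theorem 2 (completeness).** Every well-formed closed pure term is provably equal to exactly one well-formed value. Two such terms of the same type are provably equal if and only if they denote the same vector.

### Previous proofs

In [2], adequacy follows from soundness and a separate termination theorem. Termination is proved by Tait's reducibility method, using a second reduction relation, reducibility predicates for seven type formers, "coherent" configurations and nine intermediate statements. Cho and Westerbaan [5] introduced the model and proved adequacy for the ordinary quantum λ-calculus. Following [6], they obtain termination by translating into a simply typed calculus with sums and invoking its strong normalization.

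The proof of Theorem 2 in [2, 4] develops compatible contractions, decompositions along arbitrary syntactic bases and a two-sided progress lemma.

### What is new

The theorems are those of [1, 2]. The proof is simpler in three ways.

1. **Termination needs no induction of its own.** It is the soundness lemma, read in a second model (Lemma 9). This also bounds the height of the reduction tree.
2. **The soundness lemma mentions no configurations.** Each step of a term is labelled by a linear operator, and an evaluation context tensors the label with an identity. The configurations "with auxiliary data" of [2] are not needed.
3. **The pure layer reduces to two identities.** A pattern match denotes $J_eJ_b^*$ for two unitaries $J_e,J_b$. Every term is provably equal to the list of coordinates of its denotation.

We use no lemma of [1, 2]. The only imported results are those needed to define the von Neumann model (Section 4).

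Several ingredients have precedents. Measuring reductions by higher-type functionals goes back to Gandy [10] and de Vrijer [11]. Step-counting models are standard, although they are usually related to evaluation by a logical relation [12, 13]. Our notion of model is a variant of closed Freyd categories [14]. Reading normal forms back from denotations was used for a pure quantum language in [15]. Absorbing probabilities into unnormalized states follows [16].

### Conventions

Terms carry type annotations, contexts are taken up to order, sums are finite, and the patterns and outputs of a pattern match are listed without repetition. Four printed rules of [2] need small corrections, whichever proof is used.

- The equation for $(u\oplus u')(\mathsf{inr}\,b)$ must have $\mathsf{inr}$, not $\mathsf{inl}$, on its right side.
- The scrutinee of $\mathsf{match}$ must be an evaluation position. Otherwise well-typed programs get stuck.
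- In the measurement rule, the outcomes must be distinct and the phases of their amplitudes must be fixed. Otherwise there are uncountably many reducts. We take the amplitudes positive; other phases would change no denotation.
- When a unitary changes the type of a register, the wiring of the configuration must be retyped.

## 2. The pure language

### Definitions

Types, terms and unitaries are
$$\begin{aligned}
Q&::=I\mid Q\oplus Q\mid Q\otimes Q\mid \mathsf{qnat},\\
t&::=*\mid x\mid \mathsf{inl}\,t\mid \mathsf{inr}\,t\mid t\otimes t\mid 0\mid \mathsf S\,t\mid u\,t\mid \Sigma_i\,\alpha_i\cdot t_i,\\
u&::=\{b_i\mapsto e_i\}_i\mid u\oplus u\mid u\otimes u\mid u\circ u\mid u^*\mid \mathsf{ctrl}\,u .
\end{aligned}$$
An *expression* $e$ is a term containing no unitary. A *basis value* $b$ is an expression containing no sum. A *value* is a sum of basis values, in strictly increasing order for a fixed total order, with nonzero coefficients.

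Syntactic orthogonality $\perp$ is the least symmetric relation satisfying the following rules.

- **(O1)** $\mathsf{inl}\,s\perp\mathsf{inr}\,t$ and $0\perp\mathsf S\,t$.
- **(O2)** If $s\perp t$, then $c\,s\perp c\,t$ for $c=\mathsf{inl},\mathsf{inr},\mathsf S,u$. Also $s\otimes r\perp t\otimes r'$ and $r\otimes s\perp r'\otimes t$.
- **(O3)** $t\perp\Sigma_i\,\alpha_i\cdot t_i$ if $t\perp t_i$ for all $i$, except possibly one with $t_i=t$ and $\alpha_i=0$.
- **(O4)** If the $t_i$ are pairwise orthogonal and $\sum_{i\in J\cap K}\bar\alpha_i\beta_i=0$, then $\Sigma_{j\in J}\,\alpha_j\cdot t_j\perp\Sigma_{k\in K}\,\beta_k\cdot t_k$.

*Bases* are the finite sets of expressions generated by the following rules, where $X,Y,Y_e$ are bases of the appropriate types.

- **(B1)** $\{*\}$ for the type $I$, and $\{x\}$ for any type.
- **(B2)** $\mathsf{inl}\,X\cup\mathsf{inr}\,Y$.
- **(B3)** $\{0\}\cup\mathsf S\,X$.
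- **(B4)** $\{e\otimes e': e\in X,\ e'\in Y_e\}$, and its mirror image.
- **(B5)** $\{\Sigma_{e'\in X}\,\alpha_{ee'}\cdot e': e\in X\}$, for a unitary matrix $\alpha$.

*Well-formed* means linearly typed in the evident way, with two side conditions. In a sum, the summands have the same context and type, are pairwise orthogonal, and $\sum_i|\alpha_i|^2=1$. In a pattern match, $b_i$ and $e_i$ are well-formed in the same context, and both $\{b_i\}$ and $\{e_i\}$ are bases.

A *frame* $F$ is one of $\mathsf{inl}\,\square$, $\mathsf{inr}\,\square$, $\mathsf S\,\square$, $u\,\square$, $\square\otimes r$, $r\otimes\square$, with $u$ and $r$ well-formed. Provable equality $\equiv$ of closed terms is generated by the following rules.

- **(E1)** Reflexivity on well-formed terms, symmetry, transitivity, and congruence for frames. The summands of a well-formed sum may be replaced by provably equal terms.
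- **(E2)** A well-formed sum may be permuted or lose a summand with coefficient 0. For well-formed $t$, $1\cdot t\equiv t$. Nested sums flatten:
  - $\Sigma_i\,\alpha_i\cdot(\Sigma_j\,\beta_{ij}\cdot t_j)\equiv\Sigma_j\,(\sum_i\alpha_i\beta_{ij})\cdot t_j$ if the left side is well-formed;
  - $\Sigma_i\,\alpha_i\cdot(\Sigma_j\,\beta_{ij}\cdot t_{ij})\equiv\Sigma_{ij}\,\alpha_i\beta_{ij}\cdot t_{ij}$ if the right side is well-formed.
- **(E3)** $F[\Sigma_i\,\alpha_i\cdot t_i]\equiv\Sigma_i\,\alpha_i\cdot F[t_i]$ if the left side is well-formed.
- **(E4)** For closed basis values $b,b'$ and a substitution $\sigma$ of closed basis values,
$$\begin{aligned}
\{b_j\mapsto e_j\}_j\,(\sigma b_i)&\equiv\sigma e_i, &(u\otimes u')(b\otimes b')&\equiv u\,b\otimes u'b',\\
(u\oplus u')(\mathsf{inl}\,b)&\equiv\mathsf{inl}(u\,b), &(u\oplus u')(\mathsf{inr}\,b)&\equiv\mathsf{inr}(u'b),\\
(\mathsf{ctrl}\,u)(\mathsf{inl}{*}\otimes b)&\equiv\mathsf{inl}{*}\otimes b, &(\mathsf{ctrl}\,u)(\mathsf{inr}{*}\otimes b)&\equiv\mathsf{inr}{*}\otimes u\,b,\\
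(u'\circ u)\,b&\equiv u'(u\,b).
\end{aligned}$$
- **(E5)** If $u\,b\equiv v$ with $v$ a value, then $u^*v\equiv b$.

Let $|Q|$ be the set of closed basis values of type $Q$, and put $H_Q=\ell^2(|Q|)$. In the semantics, constructors act on basis vectors as they act on basis values, extended linearly in each argument. Sums, application, $\oplus$, $\otimes$, $\circ$ and adjoints have their usual meaning, and
$$⟦\mathsf{ctrl}\,u⟧=1\oplus⟦u⟧,\qquad ⟦\{b_i\mapsto e_i\}_i⟧=\sum_i⟦e_i⟧⟦b_i⟧^* .$$
Here an open expression $e$ denotes the map $|\sigma\rangle\mapsto⟦\sigma e⟧$, where $\sigma$ ranges over substitutions of closed basis values for its variables.

### Proof of Theorem 2

Call a unitary *finitary* if every row and column of its matrix has finite support. Finitary unitaries are closed under $\oplus$, $\otimes$, composition and adjoint.

**Lemma 3.** Every well-formed $u$ denotes a finitary unitary. If $u=\{b_i\mapsto e_i\}_i$, then each closed basis value $b$ of its domain is $\sigma b_i$ for exactly one pair $(i,\sigma)$, and $⟦u⟧|b\rangle=⟦\sigma e_i⟧$.

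*Proof.* For a basis $Z$ of well-formed expressions, define $J_Z|e,\sigma\rangle=⟦\sigma e⟧$ for $e\in Z$. Up to the evident reindexing, rules (B1)–(B5) give, respectively,
$$J_Z=1,\qquad J_X\oplus J_Y,\qquad 1\oplus J_X,\qquad (J_X\otimes1)\bigoplus_{e\in X}(1\otimes J_{Y_e}),\qquad J_X(\alpha^{\mathsf T}\otimes1).$$
In the last case all members of $X$ have the same context, because they are summands of one well-formed sum. By induction, $J_Z$ is a finitary unitary.

A pattern match denotes $J_{\{e_i\}}J_{\{b_i\}}^*$, so the first claim follows by induction on $u$. The unitary $J_{\{b_i\}}$ sends basis vectors to basis vectors, and therefore does so bijectively. This gives the second claim. ∎

**Lemma 4.**

(a) Provably equal closed terms denote the same vector.

(b) Well-formed closed terms denote finitely supported unit vectors. If two such terms of the same type satisfy $s\perp t$, then their vectors are orthogonal.

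*Proof.* (a) The vector $⟦t⟧$ is defined even when the sums of $t$ outside its unitaries violate normalization or orthogonality. On such terms, each of (E1)–(E5) is a fact of linear algebra, by Lemma 3.

(b) Prove both claims by induction on the total size of the terms involved. Constructors and unitaries preserve finitely supported unit vectors, and so do normalized combinations of orthonormal vectors. For $s\perp t$, inspect the last rule. In (O1) the supports are disjoint. In (O2) the inner product is preserved or multiplied by a scalar. In (O3) and (O4), expand the inner product and apply the induction hypothesis. ∎

Part (a) has to allow ill-formed terms because, contrary to a lemma of [2], $\equiv$ does not preserve $\perp$. For the NOT gate $u$ we have $u(\mathsf{inr}{*})\equiv\mathsf{inl}{*}\perp\mathsf{inr}{*}$, but no rule gives $u(\mathsf{inr}{*})\perp\mathsf{inr}{*}$.

For a finitely supported unit vector $\psi\in H_Q$, let $\ulcorner\psi\urcorner$ be the value $\Sigma_{b\in\operatorname{supp}\psi}\,\psi_b\cdot b$. Distinct members of $|Q|$ are orthogonal by (O1) and (O2). Hence $\ulcorner\psi\urcorner$ is well-formed, and it is the only value denoting $\psi$.

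**Lemma 5.** If the $\psi_i$ are finitely supported and orthonormal and $\sum_i|\alpha_i|^2=1$, then $\Sigma_i\,\alpha_i\cdot\ulcorner\psi_i\urcorner$ is well-formed and provably equal to $\ulcorner\sum_i\alpha_i\psi_i\urcorner$.

*Proof.* Pad the inner sums with zero coefficients until they list the same basis values. The term is well-formed before and after padding, by (O4). Now flatten and delete zero coefficients, by (E2). ∎

*Proof of Theorem 2.* Call a well-formed closed term *good* if $t\equiv\ulcorner⟦t⟧\urcorner$. By Lemma 4(a), it suffices to show that all such terms are good. Basis values are good, and so is any well-formed term provably equal to a good one. There are two closure properties.

(i) *A well-formed sum of good terms is good.* Replace the summands by their values, then use Lemmas 4(b) and 5.

(ii) *If $F[b]$ is good for every closed basis value $b$, then $F$ preserves goodness.* For good $t$ with vector $\psi$, we have $F[t]\equiv\Sigma_b\,\psi_b\cdot F[b]$ by (E3). This sum is well-formed by (O2), so (i) applies.

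By (ii), all constructors preserve goodness; for $\otimes$, use (ii) once in each argument. Together with (i), this shows that well-formed closed expressions are good.

Next we show, by induction on $u$, that every $u\,b$ is good. By (ii), $u$ then preserves goodness.

- For a pattern match, Lemma 3 and (E4) give $u\,b\equiv\sigma e_i$. This closed expression is well-formed, because the rules for $\perp$ are stable under substitution.
- For $\oplus$, $\otimes$, $\circ$ and $\mathsf{ctrl}$, rule (E4) rewrites $u\,b$ to a term built from basis values by constructors and smaller unitaries.
- For $u^*$, put $\psi=⟦u⟧^*|b\rangle$, which has finite support by Lemma 3. Put $v_c=\ulcorner⟦u⟧|c\rangle\urcorner$. By induction $u\,c\equiv v_c$, so $u^*v_c\equiv c$ by (E5). Lemma 5 gives $b\equiv\Sigma_c\,\psi_c\cdot v_c$. Therefore
$$u^*b\equiv\Sigma_c\,\psi_c\cdot u^*v_c\equiv\Sigma_c\,\psi_c\cdot c=\ulcorner\psi\urcorner,$$
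where the first sum is well-formed by (O2).

Thus every term former preserves goodness. ∎

## 3. The main calculus

Types, terms and values are
$$\begin{aligned}
A::={}&I\mid A+A\mid A\otimes A\mid{!A}\mid A\multimap A\mid\mathsf{Nat}\mid\mathcal B(Q),\\
L,M,N::={}&{*}\mid x\mid\mathsf{inl}\,M\mid\mathsf{inr}\,M\mid\mathsf{case}\,L\,\{x.M;\,y.N\}\mid M\otimes N\mid\mathsf{let}\ x\otimes y=M\ \mathsf{in}\ N\\
&\mid\lambda x.M\mid MN\mid\mathsf{lift}\,M\mid\mathsf{force}\,M\mid\mathsf{zero}\mid\mathsf{succ}\,M\mid\mathsf{match}\,L\,\{M;\,x.N\}\\
&\mid\mathsf{pure}\,t\mid\mathcal B(u)M\mid\mathsf{meas}\,M\mid\mathsf{let}\ \mathcal B(z)=M\ \mathsf{in}\ N\mid\mathsf{let}\ \mathcal B(x\otimes y)=M\ \mathsf{in}\ N,\\
V,W::={}&{*}\mid x\mid\mathsf{inl}\,V\mid\mathsf{inr}\,V\mid V\otimes W\mid\lambda x.M\mid\mathsf{lift}\,M\mid\mathsf{zero}\mid\mathsf{succ}\,V.
\end{aligned}$$

Typing is the usual linear typing. Variables of a type $!A$ are unrestricted, and all other variables are *linear*. A linear variable is used exactly once, the two branches of a $\mathsf{case}$ or $\mathsf{match}$ sharing their variables, and it never occurs free under $\mathsf{lift}$.

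For well-formed closed $t:Q$, the term $\mathsf{pure}\,t$ has type $\mathcal B(Q)$. A well-formed unitary $u$ from $Q$ to $Q'$ gives an operation $\mathcal B(u)$ from $\mathcal B(Q)$ to $\mathcal B(Q')$. The last two forms of $\mathsf{let}$ convert between $\mathcal B(Q)\otimes\mathcal B(Q')$ and $\mathcal B(Q\otimes Q')$. Measurement takes $\mathcal B(Q)$ to the type $\overline Q$, obtained by replacing $\oplus$ and $\mathsf{qnat}$ with $+$ and $\mathsf{Nat}$. Each $b\in|Q|$ has a classical copy $\bar b:\overline Q$.

### Steps of terms

A *runtime term* is a term $\Gamma\vdash M:A$ with $\Gamma=x_1:\mathcal B(Q_1),\dots,x_k:\mathcal B(Q_k)$. Put $H_\Gamma=\bigotimes_iH_{Q_i}$, with the factors named by the variables.

The redexes $R$ and their steps $R\xrightarrow{K}R'$ are listed below. The label is an operator $K:H_\Gamma\to H_{\Gamma'}$, where $\Gamma$ and $\Gamma'$ are the contexts of $R$ and $R'$. The *classical* steps have label 1:
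$$\begin{aligned}
(\lambda x.M)V&\to M[V/x], &\mathsf{force}(\mathsf{lift}\,M)&\to M,\\
\mathsf{case}\,(\mathsf{inl}\,V)\{x.M;y.N\}&\to M[V/x], &\mathsf{case}\,(\mathsf{inr}\,V)\{x.M;y.N\}&\to N[V/y],\\
\mathsf{match}\ \mathsf{zero}\,\{M;x.N\}&\to M, &\mathsf{match}\,(\mathsf{succ}\,V)\{M;x.N\}&\to N[V/x],\\
\mathsf{let}\ x\otimes y=V\otimes W\ \mathsf{in}\ M&\to M[V/x,W/y].
\end{aligned}$$
The *regrouping* steps also have label 1, under the identification $H_{Q\otimes Q'}=H_Q\otimes H_{Q'}$:
$$\mathsf{let}\ \mathcal B(z)=x\otimes y\ \mathsf{in}\ N\to N,\qquad \mathsf{let}\ \mathcal B(x\otimes y)=z\ \mathsf{in}\ N\to N .$$
The remaining steps are
$$\mathsf{pure}\,t\xrightarrow{⟦t⟧}x\ \ (x\text{ fresh}),\qquad \mathcal B(u)x\xrightarrow{⟦u⟧}x,\qquad \mathsf{meas}\,x\xrightarrow{\langle b|}\bar b\ \ (b\in|Q|).$$

Evaluation contexts $E$ are the left-to-right call-by-value ones. The hole is never under $\lambda$ or $\mathsf{lift}$, in a branch, or in the body of a $\mathsf{let}$. If $R\xrightarrow{K}R'$, then $E[R]\xrightarrow{K\otimes1}E[R']$.

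A runtime value of type $\mathcal B(Q)$ is a variable, and a runtime value of any other type begins with a constructor of that type. So, by induction on terms, every runtime term is either a value or is $E[R]$ for exactly one $E$ and $R$.

Steps preserve typing. Substituting for a linear variable uses the variables of the substituted value exactly once, and a runtime value of type $!A$ has no free variables.

Finally, let $M\xrightarrow{K_i}M_i$ be all the steps of a non-value. The labels are either a single isometry or the family of all $\langle b|\otimes1$. Hence
$$\sum_i\|K_i\psi\|^2=\|\psi\|^2. \tag{1}$$
If $\psi$ has finite support, then so does each $K_i\psi$, and only finitely many of these vectors are nonzero.

### Configurations

A *wiring* is a unitary denoting a canonical symmetric monoidal isomorphism. Every such isomorphism is given by a one-clause pattern match, such as $\mathsf{swap}=\{x\otimes y\mapsto y\otimes x\}$.

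A *well-formed configuration* $\mathcal C=(t,w,M)$ of type $A$ consists of a well-formed closed pure term $t$, a runtime term $\Gamma\vdash M:A$, and a wiring $w$ from the type of $t$ to $Q_1\otimes\dots\otimes Q_k$. Its *state* is $⟦w\,t⟧\in H_\Gamma$. It is a *semi-value* configuration if $t$ is a value, and a *value* configuration if $M$ is also a value.

To reduce $(t,w,E[R])$, first adjust $w$ so that the variables of $R$ come first; this is the contextual rule of [2]. Wirings and fresh names are chosen in any fixed way. Classical and regrouping steps have probability 1 and keep $t$, with regrouping rebracketing the output of $w$. The other rules are
$$\begin{aligned}
(t,w,E[\mathsf{pure}\,t'])&\to_1(t\otimes t',\ \mathsf{swap}\circ(w\otimes\mathrm{id}),\ E[x]),\\
(t,w,E[\mathcal B(u)x])&\to_1((\tilde w^*\circ(u\otimes\mathrm{id})\circ w)\,t,\ \tilde w,\ E[x]),\\
(\Sigma_b\,p_b\cdot\Sigma_j\,\alpha_{bj}\cdot c_{bj},\ w,\ E[\mathsf{meas}\,x])&\to_{p_b^2}(\Sigma_j\,\alpha_{bj}\cdot c'_{bj},\ \mathrm{id},\ E[\bar b]).
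\end{aligned}$$
Here $\tilde w$ is any wiring with the new target type; it is $w$ if the type is unchanged. In the last rule the $b$ are distinct, $p_b>0$, and $c_{bj}$ is the basis value that $w$ sends to $b\otimes c'_{bj}$.

The reduction in Theorem 1 is this relation on well-formed configurations, taken modulo $\equiv$. That is, for values $v$ and $v'$, we write $(v,w,M)\leadsto_p(v',w',M')$ if $v\equiv t$, $(t,w,M)\to_p(t',w',M')$ and $t'\equiv v'$.

**Lemma 6.** Let $(v,w,M)$ be a well-formed semi-value configuration with state $\psi$. Its reducts correspond bijectively to the steps $M\xrightarrow{K}M'$ with $K\psi\ne0$. The reduct is well-formed, has term $M'$ and state $K\psi/\|K\psi\|$, and is reached with probability $\|K\psi\|^2$.

*Proof.* By Theorem 2, the two uses of $\equiv$ do not change vectors, and $v'$ exists and is determined by $⟦t'⟧$. For every rule except measurement, the claim can now be read off the rule.

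For measurement, put $K_b=\langle b|\otimes1$. The left side of the rule has state $\sum_bp_b|b\rangle\otimes\varphi_b$, where $\varphi_b=\sum_j\alpha_{bj}|c'_{bj}\rangle$. For fixed $b$ the $c_{bj}$ are distinct, so the $c'_{bj}$ are too. Thus the reduct is well-formed and $\varphi_b$ is a unit vector. Since $K_b\psi=p_b\varphi_b$ for the listed $b$ and $K_b\psi=0$ for the others, we get $p_b=\|K_b\psi\|$ and $\varphi_b=K_b\psi/p_b$.

Conversely, define $p_b$ and $\varphi_b$ by these formulas whenever $K_b\psi\neq0$. The term $\Sigma_b\,p_b\cdot\ulcorner⟦w⟧^*(|b\rangle\otimes\varphi_b)\urcorner$ has the required shape. It is well-formed and provably equal to $v$ by Lemma 5. ∎

## 4. One interpretation, two models

A *model* consists of the following data. We suppress structural isomorphisms.

- **(M1)** A symmetric monoidal category with set-indexed coproducts, over which $\otimes$ distributes.
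- **(M2)** A symmetric monoidal subcategory of *value maps*, containing all objects and all coprojections.
- **(M3)** Objects $X\multimap Y$ and maps $\mathrm{ev}$ such that every $f:Z\otimes X\to Y$ equals $\mathrm{ev}\circ(\Lambda f\otimes\mathrm{id})$ for exactly one value map $\Lambda f$.
- **(M4)** A map $\tau:I\to I$, the *tick*. We write $\tau\cdot f$ for $\tau\otimes f$. Such a factor can be moved freely through composites and tensors.
- **(M5)** Objects $⟦\mathcal B(Q)⟧$ with $⟦\mathcal B(Q\otimes Q')⟧=⟦\mathcal B(Q)⟧\otimes⟦\mathcal B(Q')⟧$, and maps $m:⟦\mathcal B(Q)⟧\to⟦\overline Q⟧$. Each isometry $K:H_\Gamma\to H_{\Gamma'}$ with finitely supported columns has a map $\langle K\rangle:⟦\Gamma⟧\to⟦\Gamma'⟧$, with $\langle1\rangle=\mathrm{id}$ and $\langle K\otimes1\rangle=\langle K\rangle\otimes\mathrm{id}$.

Uniqueness in (M3) gives
$$\Lambda f\circ g=\Lambda(f\circ(g\otimes\mathrm{id}))\qquad\text{for every value map }g. \tag{2}$$

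The type formers $I,+,\otimes,\multimap$ are interpreted by this structure, and contexts by tensors. Put
$$⟦\mathsf{Nat}⟧=\coprod_{n\in\mathbb N}I,\qquad ⟦!A⟧=\coprod_{h:I\to⟦A⟧}I,$$
with coprojections $\delta_n$ and $\delta_h$. Define $\mathrm{suc}$ and $\varepsilon$ by $\mathrm{suc}\circ\delta_n=\delta_{n+1}$ and $\varepsilon\circ\delta_h=h$.

A term $\Theta\vdash M:A$ denotes a map $⟦M⟧:⟦\Theta⟧\to⟦A⟧$. An *environment* $\eta$ assigns maps $\eta(x):I\to⟦B⟧$ to some variables $x:{!B}$. Write $⟦M⟧_\eta$ for $⟦M⟧$ precomposed with $\delta_{\eta(x)}$ at those inputs. By (M1), giving $⟦M⟧$ amounts to giving $⟦M⟧_\eta$ for every $\eta$ defined on all the $!$-variables of $\Theta$. For such $\eta$:
$$\begin{aligned}
⟦x⟧_\eta&=\mathrm{id}\ \ (x\text{ linear}), &⟦x⟧_\eta&=\delta_{\eta(x)}\ \ (x:{!B}),\\
⟦*⟧_\eta&=\mathrm{id}, &⟦M\otimes N⟧_\eta&=⟦M⟧_\eta\otimes⟦N⟧_\eta,\\
⟦\mathsf{inl}\,M⟧_\eta&=\iota_1\circ⟦M⟧_\eta, &⟦\mathsf{inr}\,M⟧_\eta&=\iota_2\circ⟦M⟧_\eta,\\
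⟦\mathsf{zero}⟧_\eta&=\delta_0, &⟦\mathsf{succ}\,M⟧_\eta&=\mathrm{suc}\circ⟦M⟧_\eta,\\
⟦\lambda x.M⟧_\eta&=\Lambda⟦M⟧_\eta, &⟦MN⟧_\eta&=\tau\cdot\mathrm{ev}\circ(⟦M⟧_\eta\otimes⟦N⟧_\eta),\\
⟦\mathsf{lift}\,M⟧_\eta&=\delta_{⟦M⟧_\eta}, &⟦\mathsf{force}\,M⟧_\eta&=\tau\cdot\varepsilon\circ⟦M⟧_\eta,\\
⟦\mathsf{pure}\,t⟧_\eta&=\tau\cdot\langle⟦t⟧\rangle, &⟦\mathcal B(u)M⟧_\eta&=\tau\cdot\langle⟦u⟧\rangle\circ⟦M⟧_\eta,\\
⟦\mathsf{meas}\,M⟧_\eta&=\tau\cdot m\circ⟦M⟧_\eta, &⟦\mathsf{let}\dots=M\ \mathsf{in}\ N⟧_\eta&=\tau\cdot⟦N⟧_\eta\circ(⟦M⟧_\eta\otimes\mathrm{id}).
\end{aligned}$$
The last clause covers all three forms of $\mathsf{let}$. A $\mathsf{case}$ or $\mathsf{match}$ with scrutinee $L$ and branches $M,N$ denotes $\tau\cdot[⟦M⟧_\eta,⟦N⟧_\eta]\circ(⟦L⟧_\eta\otimes\mathrm{id})$. For $\mathsf{match}$, we regard $⟦\mathsf{Nat}⟧$ as a binary coproduct with coprojections $\delta_0$ and $\mathrm{suc}$.

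### The von Neumann model $\mathbf W$

Take the opposite of the category of von Neumann algebras and normal completely positive subunital maps. The value maps are the normal unital $*$-homomorphisms. The spatial tensor product and direct sums give (M1) and (M2) [5, 9]. The category of value maps is monoidal closed [7], and its inclusion has a right adjoint [8]. Composing these two adjunctions gives (M3).

Let $\tau=\mathrm{id}$, let $⟦\mathcal B(Q)⟧$ be the algebra of bounded operators on $H_Q$, and let $\langle K\rangle(a)=K^*aK$. By distributivity, $⟦\overline Q⟧=\ell^\infty(|Q|)$ and $⟦\bar b⟧$ is evaluation at $b$. Let $m$ be the inclusion of the diagonal operators.

This is the semantics of [2]. There the clauses are written with the copying, discarding and promotion maps of the comonad $!=\ell^\infty(\mathrm{Hom}(I,-))$. These maps send $\delta_h$ to $\delta_h\otimes\delta_h$, $\mathrm{id}_I$ and $\delta_{\delta_h}$, respectively. So restricting those clauses to summands, using (2) for $\lambda$, gives the clauses above.

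For a runtime term $M$ and any $\psi\in H_\Gamma$, define a functional on $⟦A⟧$ by
$$\omega(\psi,M)(a)=\langle\psi,\ ⟦M⟧^{\mathbf W}(a)\,\psi\rangle .$$
A configuration with state $\psi$ and term $M$ denotes $⟦M⟧^{\mathbf W}\circ\langle\psi\rangle=\omega(\psi,M)$.

### The clock model $\mathbf T$

Objects are sets. A map $f:X\to Y$ assigns to each $x\in X$ a **finite nonempty** set $f(x)\subseteq\mathbb N\times Y$. Read $(n,y)\in f(x)$ as "$f$ may return $y$ after $n$ ticks". Composition and tensor add ticks:
$$\begin{aligned}
(g\circ f)(x)&=\{(n+n',z):(n,y)\in f(x),\ (n',z)\in g(y)\},\\
(f\otimes g)(x,x')&=\{(n+n',(y,y')):(n,y)\in f(x),\ (n',y')\in g(x')\}.
\end{aligned}$$
This is a symmetric monoidal category because addition is associative and commutative. Coproducts are disjoint unions. Value maps are ordinary functions, taking zero ticks. The object $X\multimap Y$ is the set of all maps $X\to Y$, with $\mathrm{ev}(f,x)=f(x)$, and $\Lambda f$ is the function $z\mapsto f(z,-)$. Finally, put
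$$\tau(*)=\{(1,*)\},\qquad ⟦\mathcal B(Q)⟧=|Q|,\qquad \langle K\rangle(c)=\{(0,c'):\langle c'|K|c\rangle\ne0\},$$
and let $m$ be the function sending $b$ to the point $⟦\bar b⟧$. Conditions (M1)–(M5) are immediate.

For a runtime term $M$ and a nonzero finitely supported $\psi\in H_\Gamma$, define
$$d(\psi,M)=\max\{n:\ (n,a)\in⟦M⟧^{\mathbf T}(c)\text{ for some }a\text{ and some }c\in\operatorname{supp}\psi\}.$$
This is the maximum of a finite nonempty set, so it is a natural number. It does not change when $\psi$ is rescaled.

## 5. Proof of strong adequacy

Lemmas 7 and 8 hold in every model.

**Lemma 7 (substitution).** If $\Theta,x:B\vdash M:A$, and $V:B$ is a runtime value whose variables are not in $\Theta$, then $⟦M[V/x]⟧=⟦M⟧\circ(\mathrm{id}\otimes⟦V⟧)$.

*Proof.* The clauses consult an environment only at free variables, so $⟦V⟧_\eta=⟦V⟧$ for every $\eta$. Also $⟦V⟧$ is a value map, because it is built from identities, coprojections and maps $\Lambda f$ by composition and tensor. (A numeral denotes a coprojection $\delta_n$.) We argue by induction on $M$, in two cases.

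If $B$ is a $!$-type, then $V=\mathsf{lift}\,N$ is closed, and $⟦V⟧=\delta_h$ with $h=⟦N⟧$. The claim becomes $⟦M[V/x]⟧_\eta=⟦M⟧_{\eta,x\mapsto h}$. This holds for $M=x$, and otherwise both sides are computed by the same clause.

If $x$ is linear, the claim again holds for $M=x$, and $x$ does not occur under $\mathsf{lift}$. Every other clause combines the denotations of subterms by composition, tensor, copairing and $\Lambda$, passing the input $x$ unchanged to the subterm or branches that use it. Precomposition with $⟦V⟧$ at that input commutes with the first three operations by (M1), and with $\Lambda$ by (2). ∎

**Lemma 8 (soundness).** Let $M=E[R]$ be a runtime term.

(a) If $R$ is not a measurement and $M\xrightarrow{K}M'$, then $⟦M⟧=\tau\cdot⟦M'⟧\circ\langle K\rangle$.

(b) If $R=\mathsf{meas}\,x$, there is a map $g$ with $⟦M⟧=\tau\cdot g\circ(m\otimes\mathrm{id})$ and $⟦E[\bar b]⟧=g\circ(⟦\bar b⟧\otimes\mathrm{id})$ for all $b$.

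*Proof.* As a function of a subterm $N$ in evaluation position, each clause has the form $g\circ(⟦N⟧\otimes\mathrm{id})$. Hence there is a map $g$, depending only on $E$, with
$$⟦E[N]⟧=g\circ(⟦N⟧\otimes\mathrm{id})$$
for all runtime terms $N$ that fit the hole. This proves (b). Since $\langle K\otimes1\rangle=\langle K\rangle\otimes\mathrm{id}$, it also reduces (a) to the case $M=R$.

For $\mathsf{pure}\,t$, for $\mathcal B(u)x$ and for the regrouping steps, (a) is the defining clause. For the classical steps, it follows from Lemma 7 and the identities
$$\mathrm{ev}\circ(\Lambda f\otimes\mathrm{id})=f,\qquad \varepsilon\circ\delta_h=h,\qquad [f_1,f_2]\circ\iota_j=f_j.\qquad ∎$$

We now read Lemma 8 in each of the two models.

**Lemma 9.** Let $M$ be a runtime term that is not a value, with steps $M\xrightarrow{K_i}M_i$. Let $\psi\ne0$ have finite support. Then
$$\omega(\psi,M)=\sum_i\omega(K_i\psi,M_i),\qquad\text{and}\qquad d(K_i\psi,M_i)<d(\psi,M)\ \text{ whenever }K_i\psi\ne0 .$$

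*Proof. In $\mathbf W$.* In case (a), Lemma 8 says that $⟦M⟧(a)=K^*⟦M'⟧(a)K$, which gives the equation. In case (b), $g(a)$ lies in $\ell^\infty(|Q|)\otimes\mathcal B(H)$, where $H$ is the space of the unmeasured variables. This is the algebra of block-diagonal operators on $H_Q\otimes H$. The map $m\otimes\mathrm{id}$ is its inclusion, and $⟦\bar b⟧\otimes\mathrm{id}$ extracts block $b$. So $⟦M⟧(a)$ is block diagonal with blocks $⟦E[\bar b]⟧(a)$, which again gives the equation.

*In $\mathbf T$.* In both cases Lemma 8 gives
$$\langle c'|K_i|c\rangle\ne0\ \text{ and }\ (n,a)\in⟦M_i⟧(c')\quad\Longrightarrow\quad(n+1,a)\in⟦M⟧(c).$$
In case (a) this is the definition of $\langle K\rangle$. In case (b), with outcome $b$, the first hypothesis says that $c=(b,c')$, and $m$ sends $b$ to $⟦\bar b⟧$.

Choose $c'\in\operatorname{supp}K_i\psi$ and $(n,a)\in⟦M_i⟧(c')$ with $n=d(K_i\psi,M_i)$. Some $c\in\operatorname{supp}\psi$ has $\langle c'|K_i|c\rangle\ne0$. Hence $d(\psi,M)\ge n+1$. ∎

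*Proof of Theorem 1.* Let $\mathcal C$ have state $\psi$ and term $M$. We use induction on $d(\psi,M)$. If $M$ is a value, there is nothing to prove.

Otherwise, by Lemma 6, $\mathcal C$ has finitely many reducts $\mathcal C_i$, all well-formed of type $A$. They have terms $M_i$, states $K_i\psi/\|K_i\psi\|$ and probabilities $p_i=\|K_i\psi\|^2$. These probabilities sum to 1 by (1).

By the inequality in Lemma 9, the induction hypothesis applies to each $\mathcal C_i$. So the reduction tree of $\mathcal C$ is finite, and its leaves are value configurations with total probability 1. By the equation in Lemma 9,
$$⟦\mathcal C⟧=\sum_i\omega(K_i\psi,M_i)=\sum_ip_i⟦\mathcal C_i⟧=\sum_{\mathcal V}\sum_ip_i\,P(\mathcal C_i\to_*\mathcal V)\,⟦\mathcal V⟧=\sum_{\mathcal V}P(\mathcal C\to_*\mathcal V)\,⟦\mathcal V⟧.\qquad ∎$$

The proof also shows that every reduction from $\mathcal C$ has at most $d(\psi,M)$ steps. Moreover, $⟦\mathcal C⟧$ is unital, because runtime values denote value maps and these are unital.
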